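\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\bo}{\operatorname{bo}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title[Unstable homology of symplectic groups]{The first unstable homology of symplectic groups, polylogarithms and the rank conjecture}
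\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rational homology stability range of the symplectic groups over every infinite field, and the integral range over every infinite finitely generated field.
The first obstruction to further stability is much larger than Milnor--Witt $K$-theory: over $k(t)$ it surjects onto the multiple polylogarithms of $k$.
As an application, we show that the symplectic analogue of Suslin's rank conjecture is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper locates the first unstable homology of the symplectic groups of a field and relates it to polylogarithms and to algebraic $K$-theory.

Let $F$ be an infinite field. Improving on \cite{Es} and \cite{SW}, Schlichting and Sarwar \cite{SS} found the optimal stability range for $H_3(\Sp_{2n}(F))$. Schlichting \cite[Theorems 1.1 and 1.2]{Sch} then proved that
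\begin{equation}\label{eqn:Sch}
H_d(\Sp_{2n}(F),\Sp_{2n-2}(F))=0\qquad\text{for } d<2n,
\end{equation}
and that the \emph{first obstruction}
$$\Ob_n(F)=H_{2n}(\Sp_{2n}(F),\Sp_{2n-2}(F))$$
surjects onto the Milnor--Witt $K$-group $K^{MW}_{2n}(F)$. So the range \eqref{eqn:Sch} is optimal whenever that group is non-zero. This leaves many fields undecided. For instance, $K^{MW}_{2n}(F)=0$ for all $n\geq2$ if $F$ is a non-real global field or $F=\F_3(s,t)$. The only further information we are aware of concerns $n=2$, where the surjection can have a kernel \cite{HW}, \cite{Sch}.

Write $\dim F$ for the Kronecker dimension of $F$. It is the transcendence degree over the prime field, increased by one in characteristic zero. The following is proved in Section \ref{sec:optimal}.

\begin{theorem}\label{thm:rational}
Let $F$ be an infinite field and $n\geq1$. The least degree $d$ with $H_d(\Sp_{2n}(F),\Sp_{2n-2}(F);\Q)\neq0$ is
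$$\begin{cases}
2n&\text{if $\dim F\geq 2$ or $F$ is formally real,}\\
4n-1&\text{if $F$ is algebraic over $\Q$ and not formally real.}
\end{cases}$$
For all other $F$ these groups vanish in every degree.
\end{theorem}

The new case is $\dim F\geq2$; the remaining ones follow from \cite{BY}, \cite{Ha} and \cite{Sch}. For finitely generated fields we obtain the integral range as well, and in dimension at least two it cannot be improved at either end.

\begin{theorem}\label{thm:fg}
Let $F$ be an infinite finitely generated field.
\begin{enumerate}
\item For every $n\geq1$, the cokernel of $H_{2n}(\Sp_{2n-2}(F))\to H_{2n}(\Sp_{2n}(F))$ is not finitely generated.
\item If $\dim F\geq2$, then for every $n\geq2$ the kernel of $H_{2n-1}(\Sp_{2n-2}(F))\to H_{2n-1}(\Sp_{2n}(F))$ contains an element of infinite order.
\end{enumerate}
\end{theorem}

Part (2) extends to all ranks the failure of injectivity of $H_3(\Sp_2)\to H_3(\Sp_4)$, which is deduced in \cite{SS} from work of Hutchinson and Wendt \cite{HW}.

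The next result explains what Milnor--Witt $K$-theory misses. For a field $k$, let $\St_n$ be the Steinberg module of $\GL_n(k)$. The groups $H_*(\GL_n(k);\St_n)$ form a bigraded ring with a distinguished element $\eps\in H_0(\GL_1(k);\St_1)$, and we put
$$\PP_n(k)=H_n(\GL_n(k);\St_n)\,/\,\eps\cdot H_n(\GL_{n-1}(k);\St_{n-1}).$$
The following is a case of Theorem \ref{thm:surj} below.

\begin{theorem}\label{thm:polylog}
For every infinite field $k$ and every $n\geq1$ there is a natural surjection
$$\Ob_n(k(t))\twoheadrightarrow\PP_n(k).$$
\end{theorem}

By \cite{GKRW} and \cite{KRS1}, the ring $\PP_*(k)\otimes\Q$ is the symmetric algebra on the Goncharov Lie coalgebra of $k$, which is spanned by multiple polylogarithms. For a number field it is isomorphic, as a graded algebra, to the Hopf algebra of mixed Tate motives over $k$ \cite{KRS2}. These identifications are not used in our proofs.

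Our application concerns Suslin's rank conjecture. It predicts that the elements of $K_d(F)_\Q\subset H_d(\GL(F);\Q)$ which come from $\GL_r(F)$ are exactly those of Adams weight $\leq r$; see \cite{BY} and \cite{dJ}. The Chern classes of $\Sp_{2n}$ are $c_2,c_4,\dots,c_{2n}$, so the symplectic analogue predicts that a class of even weight $w$ comes from $\Sp_w(F)$. This holds for number fields, by \cite{BY}. We show in Section \ref{sec:rank} that it fails for every transcendental extension of $\Q$, even modulo decomposables. Let $\kappa:H_d(\GL(F);\Q)\to K_d(F)_\Q$ be the projection whose kernel consists of the decomposable classes.

\begin{theorem}\label{thm:rank}
Let $F$ be a field of characteristic zero and let $t\in F$ be transcendental. Let $m\geq3$ be odd and $0\neq\xi\in K_{2m-1}(\Q)_\Q$. Then the class $\{t\}\cdot\xi\in K_{2m}(F)_\Q$, which has weight $m+1$, lies in the image of
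$$H_{2m}(\Sp_{2n}(F);\Q)\longrightarrow H_{2m}(\GL(F);\Q)\stackrel{\kappa}{\longrightarrow}K_{2m}(F)_\Q$$
if and only if $n\geq m$.
\end{theorem}

Thus a class of weight $w$ can require symplectic matrices of size $2w-2$. The proof also shows that, for these $F$ and $m$, the group $H_{2m}(\Sp_{2m}(F);\Q)$ is not spanned by products of classes of smaller rank. For $\GL_n$, classes which are not such products only appear near degree $2n$, at twice the stable range, and this is the source of the secondary stability in \cite{GKRW}. For symplectic groups they appear in the first unstable degree.

We do not compute $\Ob_n(F)$ itself, and we do not determine the integral range for all infinite algebraic extensions of global fields. Suslin's conjecture for $\GL_r$ is not affected by Theorem \ref{thm:rank}.

All four theorems rest on one construction. For a field $K$ with a discrete valuation and residue field $k$, collapsing part of the Bruhat--Tits building gives a multiplicative residue map
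$$\partial:H_d(\Sp_{2n}(K))\longrightarrow H_{d-n}(\GL_n(k);\St_n).$$
For $n=1$ this comes from the action of $\SL_2$ on a tree. The use of valuations to detect unstable classes in $H_3(\SL_2)$ is due to Hutchinson \cite{Hu}. To lift classes through $\partial$ we read the stabilisers of the faces of a chamber as a two-sided bar construction, and we apply \eqref{eqn:Sch} to both $k$ and $K$. The description of Steinberg homology by a bar construction is taken from \cite{GKRW}.

Throughout, homology has integer coefficients unless others are shown, and $C_*(G)$ is the normalised bar complex of a group $G$. The group $\Sp_{2n}$ is written in a symplectic basis $e_1,e_1',\dots,e_n,e_n'$, and we call $n$ its \emph{rank}. The hyperbolic map $h:\GL_n\to\Sp_{2n}$ lets $g$ act by $g$ on the span of the $e_i$ and by ${}^tg^{-1}$ on the span of the $e_i'$. Orthogonal sum makes $\bigoplus_{n,d}H_d(\Sp_{2n})$ a ring. Stabilisation is left multiplication by the generator $\sigma$ of $H_0(\Sp_2)$. By \eqref{eqn:Sch}, for an infinite field the map $H_d(\Sp_{2n})\to H_d(\Sp)$ is surjective for $d\leq2n+1$ and bijective for $d\leq2n$.

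\section{Steinberg homology}

Let $k$ be a field and $E$ a $k$-vector space of dimension $n$. Take the nerve of the poset of subspaces of $E$ and collapse all simplices $E_0\subseteq\dots\subseteq E_p$ with $E_0\neq0$ or $E_p\neq E$. Call the resulting pointed simplicial set $D(E)$. By the Solomon--Tits theorem its reduced homology is concentrated in degree $n$, where it is the Steinberg module $\St(E)$. This is a submodule of the free abelian group on the complete flags in $E$. We put
$$A_{n,d}=A_{n,d}(k)=H_d(\GL_n(k);\widetilde C_*D(k^n))=H_{d-n}(\GL_n(k);\St_n).$$

Direct sum of subspaces defines maps $D(E)\wedge D(E')\to D(E\oplus E')$. They make $A=\bigoplus A_{n,d}$ a bigraded ring, graded commutative with respect to $d$; compare \cite{AMP}. On chains, the product of two complete flags is the signed sum of their shuffles. For $n\geq1$ the invariant $1$-simplex $0\subset k^n$ gives a map
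$$\lambda:H_d(\GL_n(k))\to A_{n,d+1}.$$
The element $\eps\in A_{1,1}$ is the image of the generator of $H_0(\GL_1(k))$. In this notation $\PP_n(k)=A_{n,2n}/\eps A_{n-1,2n-1}$.

Let $B_n\subset\GL_n(k)$ be the upper triangular subgroup, with diagonal characters $\chi_i\in H^1(B_n;k^*)$. The inclusion of $\St_n$ in the free abelian group on complete flags gives, by Shapiro's Lemma, maps $A_{n,n+i}\to H_i(B_n)$. Evaluating $\chi_1\cup\dots\cup\chi_n$ defines the \emph{symbol}
$$\sym:A_{n,2n}\to H_n(B_n)\to(k^*)^{\otimes n}.$$
We have $\sym\lambda(a)=a$ for $a\in k^*=H_1(\GL_1(k))$.

\begin{lemma}\label{lem:shuffle}
The symbol vanishes on $\eps A_{n-1,2n-1}$. For $y\in A_{n,2n}$ and $y'\in A_{n',2n'}$ we have $\sym(yy')=\pm\sym(y)\sh\sym(y')$, where $\sh$ is the shuffle product and the sign depends only on $n$ and $n'$.
\end{lemma}

\begin{proof}
Let $y\in A_{n,n+i}$ and $y'\in A_{n',n'+i'}$ with $i+i'=n+n'$, and let $\bar y\in H_i(B_n)$ and $\bar y'\in H_{i'}(B_{n'})$ be their images. The group $B_n\times B_{n'}$ fixes each shuffle of the two standard flags. It acts on the successive quotients through the correspondingly shuffled characters. So $\sym(yy')$ is a signed sum, over all shuffles, of the values on $\bar y\times\bar y'$ of the cup product of the shuffled characters. Putting this cup product back in its original order permutes the tensor factors and cancels the sign of the shuffle. What remains is the value of
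$$(\chi_1\cup\dots\cup\chi_n)\times(\chi_1\cup\dots\cup\chi_{n'})$$
on $\bar y\times\bar y'$. It is $\pm\sym(y)\otimes\sym(y')$ if $i=n$, and zero otherwise. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:dilog}
Let $k$ be infinite and $a\in k\setminus\{0,1\}$. There is $y\in A_{2,4}$ with $\sym(y)=a\otimes(1-a)$.
\end{lemma}

\begin{proof}
Put $b=1-a$. The commuting matrices $\diag(a,1)$ and $\diag(b^{-1},b)$ define a class $c\in H_2(B_2)$ on which $\chi_1\cup\chi_2$ takes the value $a\otimes b$. The sequence $A_{2,4}\to H_2(B_2)\to H_2(\GL_2(k))$ is exact, and $H_2(\GL_2(k))\cong H_2(\GL(k))$ by \cite{Su}. So it suffices to show that $c$ vanishes in $H_2(\GL_3(k))$. There we may replace $\diag(a,1,1)$ by $\diag(a,1,a^{-1})$, because $\diag(b^{-1},b)$ is zero in $H_1(\GL_2(k))$. The resulting class is the Steinberg symbol $\{a,b^{-1}\}=0$.
\end{proof}

Deleting the last term $E$ of a complete flag defines a map $\St(E)\to\bigoplus_H\St(H)$, where $H$ runs over the hyperplanes of $E$. The stabiliser of $H$ projects onto $\GL(H)$. So Shapiro's Lemma gives a map
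$$\delta:A_{n,d}\to A_{n-1,d-1},$$
which we take to be zero for $n=0$.

\begin{lemma}\label{lem:delta}
For $y\in A_{n,d}$ we have $y=\pm\delta(y\eps)\pm\delta(y)\eps$.
\end{lemma}

\begin{proof}
Let $E=E'\oplus k$ with $\dim E'=n$. Multiplication by $\eps$ sends a complete flag in $E'$ to the signed sum of the $n+1$ flags in $E$ obtained by adding the line $k$ at some step. If the line is added last, the new flag has hyperplane $E'$, and deleting $E$ returns the original flag. All other terms have hyperplane $H'\oplus k$, where $H'$ is the hyperplane of the original flag. After deleting $E$, these terms make up the product of the truncated flag in $H'$ with $\eps$. This is an identity between $\GL(E')$-equivariant maps $\St(E')\to\bigoplus_H\St(H)$, and the lemma follows on taking homology.
\end{proof}

\section{The residue map}

Let $K$ be a field with a normalised discrete valuation $v$, valuation ring $\OO$, uniformiser $\pi$ and residue field $k$. Write $G_n=\Sp_{2n}(K)$. For an $\OO$-lattice $L\subset K^{2n}$, let $L^\#$ be its dual with respect to the symplectic form. Let $\B_n$ be the nerve of the poset, ordered by inclusion, of lattices with
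$$\pi L^\#\subseteq L\subseteq L^\#.$$
This is the Bruhat--Tits building of $G_n$ \cite[Chapter 20]{Ga}. It is contractible, and the chamber $\Lambda_0\subset\dots\subset\Lambda_n$ given by
$$\Lambda_j=\bigoplus_{i\leq j}(\OO e_i\oplus\OO e_i')\ \oplus\ \bigoplus_{i>j}(\pi\OO e_i\oplus\OO e_i')$$
is a strict fundamental domain. Completeness of $K$ is not needed here, since lattices do not change under completion and $G_n$ is dense in the symplectic group of the completion.

Call $L$ \emph{minimal} if $L=\pi L^\#$ and \emph{maximal} if $L=L^\#$. Let $\B_n'\subset\B_n$ consist of the simplices $L_0\subseteq\dots\subseteq L_p$ for which $L_0$ is not minimal or $L_p$ is not maximal. If $L$ is minimal, $M$ is maximal and $L\subseteq M$, then every lattice between them is a vertex of $\B_n$. Therefore
\begin{equation}\label{eqn:wedge}
\B_n/\B_n'=\bigvee_{L\subseteq M}D(M/L),
\end{equation}
where the wedge runs over all such pairs. The group $G_n$ permutes the summands transitively. The stabiliser $I$ of the pair $\Lambda_0\subset\Lambda_n$ acts on $\Lambda_n/\Lambda_0=k^n$ through a homomorphism $I\to\GL_n(k)$. We define the \emph{residue map} $\partial=\partial_v$ as the composition
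$$H_d(G_n)\cong H_d(G_n;C_*\B_n)\to H_d(G_n;C_*(\B_n,\B_n'))\cong H_d(I;\widetilde C_*D(k^n))\to A_{n,d}(k).$$

\begin{proposition}\label{prop:residue}
The residue map is a ring homomorphism $\bigoplus H_d(G_n)\to A(k)$. For $n\geq1$ it factors through a map
$$\partial:H_d(G_n,G_{n-1})\to A_{n,d}(k).$$
Both maps are natural for extensions of discretely valued fields with the same uniformiser.
\end{proposition}

\begin{proof}
Orthogonal sum of lattices defines equivariant simplicial maps $\B_a\times\B_b\to\B_{a+b}$. A sum is minimal, or maximal, if and only if both summands are. So these maps pass to the quotients \eqref{eqn:wedge}, where they induce the product on $D$. This proves multiplicativity.

Adding the lattice $\OO e_1\oplus\OO e_1'$ gives a $G_{n-1}$-equivariant embedding of $\B_{n-1}$ in $\B_n$. Its image contains no minimal lattice and hence lies in $\B_n'$. Both buildings are contractible, so the complex $C_*(G_n;C_*\B_n)/C_*(G_{n-1};C_*\B_{n-1})$ computes $H_*(G_n,G_{n-1})$. This gives the factorisation. Naturality follows by extending scalars on lattices.
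\end{proof}

Let $F$ be any field, $t\in F^*$ and $x\in H_d(\GL_n(F))$. Write
$$\langle t,x\rangle\in H_{d+1}(\Sp_{2n}(F))$$
for the image of the cross product $[t]\times x$ under the homomorphism $F^*\times\GL_n(F)\to\Sp_{2n}(F)$, $(c,g)\mapsto h(cg)$. It is additive in both variables. Write $x^\vee$ for the image of $x$ under $g\mapsto{}^tg^{-1}$.

\begin{proposition}\label{prop:formula}
Let $n\geq1$ and $t\in K^*$. Let $x\in H_d(\GL_n(\OO))$ have image $\bar x\in H_d(\GL_n(k))$. Then
$$\partial\langle t,x\rangle=\pm v(t)\,\lambda(\bar x-\bar x^\vee),$$
with a sign depending only on $d$. In particular, $\partial\langle t,a\rangle=\pm2v(t)\lambda(\bar a)$ for $a\in\OO^*=H_1(\GL_1(\OO))$.
\end{proposition}

\begin{proof}
If $t$ is a unit, the class comes from the stabiliser of a vertex. All vertices lie in $\B_n'$, so its residue is zero. By additivity we may now assume $t=\pi$.

Consider the lattices $L_{i,j}=\bigoplus_r(\pi^i\OO e_r\oplus\pi^j\OO e_r')$. Those with $i+j=0$ are maximal and those with $i+j=1$ are minimal. Together they span a line in $\B_n$ which is fixed pointwise by $h(\GL_n(\OO))$ and translated by $h(\pi)$. A fundamental domain for the translation is the path
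$$L_{0,0}\supset L_{1,0}\subset L_{1,-1}.$$
Hence $[\pi]\times x$ is represented, in the equivariant homology of this line, by $x$ times the difference of the two edges. The quotient $L_{0,0}/L_{1,0}$ is the standard representation $k^n$, and $L_{1,-1}/L_{1,0}$ is its dual. So the two edges contribute $\lambda(\bar x)$ and $\lambda(\bar x^\vee)$ with opposite signs.
\end{proof}

\section{Surjectivity of the residue map}

The aim of this section is the following result, which contains Theorem \ref{thm:polylog}.

\begin{theorem}\label{thm:surj}
Let $K$ be a discretely valued field with infinite residue field $k$, and assume that $\OO\to k$ has a ring-theoretic section. Then for all $n\geq1$ the residue map induces a surjection
$$\Ob_n(K)\twoheadrightarrow\PP_n(k).$$
\end{theorem}

We use the section to regard $k$ as a subfield of $\OO$. Block sum and the Eilenberg--Zilber shuffle map make
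$$R=\bigoplus_{n\geq0}C_*(\GL_n(k))\qquad\text{and}\qquad S=\bigoplus_{n\geq0}C_*(\Sp_{2n}(k))$$
into associative differential graded rings, with a second grading by the rank $n$. A subscript will denote the part of given rank. We have ring homomorphisms
$$R\stackrel{h}{\longrightarrow}S\longrightarrow H_0(S)=\Z[\sigma]\longrightarrow\Z,$$
the last of which sends $\sigma$ to zero. For a right $R$-module $M$ and a left $R$-module $N$, let
$$B(M,N)=\bigoplus_{p\geq0}M\otimes(R_{>0}[1])^{\otimes p}\otimes N$$
be the two-sided bar construction. We will use the surjections
$$Y=B(S/\sigma S,S)\longrightarrow B(\Z,S)\longrightarrow U=B(\Z,\Z[\sigma])\longrightarrow T=B(\Z,\Z).$$

The summands of $T_n$ correspond to the standard flags in $k^n$, and each summand is the chain complex of the block diagonal subgroup of the stabiliser of that flag. This defines a chain map $T_n\to C_*(\GL_n(k);\widetilde C_*D(k^n))$. Over an infinite field, a block diagonal subgroup has the same integral homology as the corresponding block triangular subgroup \cite[Theorem 1.11]{NS}. Filtering by the length of the flag, we see that our map is a quasi-isomorphism. We use it to identify $H_d(T_n)$ with $A_{n,d}$.

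\begin{lemma}\label{lem:factor}
For $n\geq1$, the map $H_d(Y_n)\to H_d(T_n)=A_{n,d}$ factors as
$$H_d(Y_n)\longrightarrow H_d(G_n,G_{n-1})\stackrel{\partial}{\longrightarrow}A_{n,d}.$$
\end{lemma}

\begin{proof}
The summands of $B(S,S)_n$ are indexed by the non-empty subsets $J=\{j_0<\dots<j_p\}$ of $\{0,\dots,n\}$. The summand for $J$ is the tensor product of the chain complexes of the factors of
$$\Gamma_J=\Sp_{2j_0}(k)\times\GL_{j_1-j_0}(k)\times\dots\times\GL_{j_p-j_{p-1}}(k)\times\Sp_{2(n-j_p)}(k).$$
In every rank, let $\theta$ be the similitude with $\theta e_i=\pi e_i$ and $\theta e_i'=e_i'$. Embed $\Gamma_J$ in $G_n$ by
$$(a,g_1,\dots,g_p,b)\longmapsto a\perp h(g_1)\perp\dots\perp h(g_p)\perp\theta b\theta^{-1}.$$
The image fixes the face $\Lambda_{j_0}\subset\dots\subset\Lambda_{j_p}$ of the standard chamber. Since $\theta$ commutes with the image of $h$, these embeddings are compatible with the maps $\Gamma_J\to\Gamma_{J\setminus\{j\}}$ that define the bar differential. Together with the shuffle map, they therefore give a chain map
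$$B(S,S)_n\longrightarrow C_*(G_n;C_*\B_n).$$
It takes left multiplication by $\sigma$ to the embedding of $(G_{n-1},\B_{n-1})$ used in Proposition \ref{prop:residue}. On quotients we obtain a map $H_d(Y_n)\to H_d(G_n,G_{n-1})$.

The face indexed by $J$ lies in $\B_n'$ unless $j_0=0$ and $j_p=n$. The remaining summands are those of $T_n$. On them, the residue map induces the quasi-isomorphism described above.
\end{proof}

\begin{lemma}\label{lem:U}
The map $H_*(U)\to H_*(T)=A$ is injective, and its image surjects onto $A/\eps A$.
\end{lemma}

\begin{proof}
Filter $U$ by the powers of $\sigma$. The filtration is finite in each rank and has associated graded $T[\sigma]$, so the spectral sequence has $E^1=A[\sigma]$. The part of the differential that raises the exponent of $\sigma$ by one removes a last block of size one and applies the augmentation of $C_*(k^*)$. In terms of flags it deletes the last term of a flag whose previous term is a hyperplane. Thus $d^1(y\sigma^i)=\pm\delta(y)\sigma^{i+1}$. In particular $\delta^2=0$.

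By Lemma \ref{lem:delta} we have $\ker\delta=\operatorname{im}\delta$ and $A=\ker\delta+\eps A$. The first equality shows that $E^2$ is $\ker\delta$, concentrated in filtration zero. So $H_*(U)$ maps isomorphically onto $\ker\delta$, and the second equality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
Call a complex graded by rank \emph{good in rank $m$} if its rank $m$ part has no homology in degrees $<2m$. We show by induction on $n$ that $U$ is good in rank $n$, and we obtain the theorem on the way. The case $n=0$ is clear. Let $n\geq1$, and assume that $U$ is good in all ranks $<n$.

\emph{Step 1: the kernel of $B(\Z,S)\to U$ is good in all ranks $\leq n$.}
This kernel is $B(\Z,\bar S)$, where $\bar S$ is the kernel of $S\to\Z[\sigma]$. The truncations $\tau_{\geq j}\bar S$ are $R$-submodules. The successive quotients are quasi-isomorphic to the modules
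$$N^j=\bigoplus_{a\geq1}H_j(\Sp_{2a}(k))\quad\text{placed in degree } j\geq1,$$
on which $R$ acts through $\Z[\sigma]$. So it suffices to consider $B(\Z,N^j)=U\otimes_{\Z[\sigma]}N^j$. This is a derived tensor product, because $U$ is free over $\Z[\sigma]$ in each degree.

Filter $U$ by its submodules of elements of rank $\geq m$. The quotients are the complexes $U_m$ with $\sigma$ acting as zero. Hence $B(\Z,N^j)$ is built from the complexes
$$U_m\otimes_\Z\operatorname{cone}(\sigma:N^j\to N^j).$$
The cone vanishes in rank zero. In rank $a\geq1$ its homology is the cokernel of $H_j(\Sp_{2a-2}(k))\to H_j(\Sp_{2a}(k))$ in degree $j$, and the kernel of that map in degree $j+1$. By \eqref{eqn:Sch} for $k$, the cone is good in every rank. Only ranks $m<n$ of $U$ contribute to total rank $\leq n$, so Step 1 follows from the induction hypothesis. In particular, $B(\Z,S)$ is good in all ranks $<n$.

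\emph{Step 2: the kernel of $Y\to B(\Z,S)$ is good in rank $n$.}
Filter the kernel by the rank $a\geq1$ of the factor $S/\sigma S$. In total rank $n$ the quotients are
$$C_*(\Sp_{2a}(k),\Sp_{2a-2}(k))\otimes B(\Z,S)_{n-a}.$$
By \eqref{eqn:Sch} for $k$ and Step 1, they have no homology in degrees $<2a+2(n-a)=2n$.

\emph{Step 3: conclusion.}
By Steps 1 and 2, the map $H_d(Y_n)\to H_d(U_n)$ is surjective for $d\leq2n$. By Lemma \ref{lem:U} its target injects into $A_{n,d}$. By Lemma \ref{lem:factor} the composition to $A_{n,d}$ factors through $H_d(G_n,G_{n-1})$.

For $d<2n$ that group is zero, by \eqref{eqn:Sch} for $K$. So $H_d(U_n)=0$, which completes the induction. For $d=2n$ we find that $\partial(\Ob_n(K))$ contains the image of $H_{2n}(U_n)$. By Lemma \ref{lem:U}, this image surjects onto $\PP_n(k)$.
\end{proof}

\begin{remark}
The proof shows that $A_{n,d}=\eps A_{n-1,d-1}$ for $d<2n$. In particular, $H_j(\GL_n(k);\St_n)=0$ for $j<n-1$. Thus the vanishing line for Steinberg homology, known from \cite{GKRW}, is a consequence of \eqref{eqn:Sch}.
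\end{remark}

\section{Optimal homology stability}\label{sec:optimal}

We will repeatedly use the following fact. If $F$ is finitely generated over $k_0(t)$, then $F$ has a discrete valuation $v$ which is trivial on $k_0$, has $v(t)>0$, and has residue field finitely generated over $k_0$. To construct it, take the Gauss extension of the $t$-adic valuation along a transcendence basis, and extend it further to the finite extension $F$.

\begin{proposition}\label{prop:Sym}
Let $k_0$ be a field and let $F$ be any extension of $k_0(t)$. Then for $n\geq1$ the map
$$\operatorname{Sym}^n(k_0^*\otimes\Q)\to H_{2n}(\Sp_{2n}(F);\Q)/\sigma H_{2n}(\Sp_{2n-2}(F);\Q)$$
sending $a_1\cdots a_n$ to $\langle t,a_1\rangle\cdots\langle t,a_n\rangle$ is injective.
\end{proposition}

\begin{proof}
The map is well defined since classes of even degree commute. Homology commutes with filtered colimits, so we may assume that $F$ is finitely generated over $k_0(t)$. Choose $v$ as above, with residue field $k$. By Propositions \ref{prop:residue} and \ref{prop:formula} and Lemma \ref{lem:shuffle}, the map $\sym\circ\,\partial$ vanishes on multiples of $\sigma$, and
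\begin{equation}\label{eqn:power}
\sym\partial\big(\langle t,a_1\rangle\cdots\langle t,a_n\rangle\big)=\pm(2v(t))^n\sum_{\tau\in\Sigma_n}a_{\tau(1)}\otimes\dots\otimes a_{\tau(n)}.
\end{equation}
Rationally, both symmetrisation and $(k_0^*)^{\otimes n}\to(k^*)^{\otimes n}$ are injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
If $\dim F\geq2$, then $F$ contains $k_0(t)$ with $k_0=\Q$ or $k_0=\F_p(s)$. In both cases $k_0^*\otimes\Q$ is infinite dimensional. Now apply Proposition \ref{prop:Sym} and \eqref{eqn:Sch}. If $F$ is formally real, then $\Ob_n(F)$ surjects onto $K_{2n}^{MW}(F)$, and a signature gives a non-zero homomorphism from this group to $\Z$.

Let $F_0$ be a totally imaginary number field. By Borel and Yang \cite{BY}, the real cohomology of $\Sp_{2n}(F_0)$ is the continuous cohomology of $\Sp_{2n}(F_0\otimes\R)$. This is an exterior algebra with generators of degrees $3,7,\dots,4n-1$ for each complex place. Restriction to $\Sp_{2n-2}$ kills the generators of degree $4n-1$ and preserves the others. A non-real algebraic extension $F$ of $\Q$ is a union of such fields $F_0$, so its relative rational homology vanishes below degree $4n-1$. Embed $F$ in $\C$. The generator of degree $4n-1$ for $\Sp_{2n}(\C)$ vanishes on $\Sp_{2n-2}(F)$. It does not vanish on $\Sp_{2n}(F)$, since it is non-zero on $\Sp_{2n}(F_0)$. Hence the relative homology is non-zero in degree $4n-1$.

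Each remaining field is a union of finite fields or of global function fields. For a global function field, Harder \cite{Ha} shows that the rational cohomology of an $S$-arithmetic subgroup of $\Sp_{2n}$ is concentrated in degrees $0$ and $n|S|$. Letting the set of places $S$ grow, we see that $\Sp_{2n}(F)$ is rationally acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}\,(1)]
For $\dim F\geq2$, use Proposition \ref{prop:Sym}. Otherwise $F$ is a global field. Choose an odd prime $\ell>n$ different from its characteristic. Infinitely many finite places split completely in $F(\mu_\ell)$, and their residue fields have multiplicative groups of order divisible by $\ell$. Let $v_1,\dots,v_r$ be such places, with residue fields $k_1,\dots,k_r$.

By approximation, choose $t_i,a_i\in F^*$ such that $v_j(t_i)=\delta_{ij}$, $v_j(a_i)=0$, and $a_i$ reduces to a generator of $k_i^*$. The computation \eqref{eqn:power} gives
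$$\sym\partial_{v_j}\big(\langle t_i,a_i\rangle^n\big)=\pm\delta_{ij}\,2^n\,n!\;a_i^{\otimes n}\quad\text{in }(k_j^*)^{\otimes n}/\ell\cong\Z/\ell.$$
So the cokernel in question surjects onto $(\Z/\ell)^r$ for every $r$.
\end{proof}

For part (2) we need a condition which is satisfied by the residues of absolute classes. Let $f:\Sp_{2n}\to\GL_{2n}$ be the inclusion. Recall that $H_*(\Sp(F);\Q)$ and $H_*(\GL(F);\Q)$ are Hopf algebras. They are free graded commutative on their primitives, which are the rational symplectic and ordinary $K$-groups of $F$ in positive degrees.

\begin{lemma}\label{lem:hf}
Let $F$ be an infinite field in which $-1$ is a square. Then $hf=2$ on $K\Sp_d(F)_\Q$ for $d>0$, and $f:H_*(\Sp(F);\Q)\to H_*(\GL(F);\Q)$ is injective.
\end{lemma}

\begin{proof}
The functor $hf$ takes a symplectic space $V$ to $V\otimes\mathbb H$, where $\mathbb H$ is the hyperbolic symmetric bilinear plane. In every characteristic the form $\mathbb H\perp\langle1\rangle$ is isometric to the diagonal form with entries $1,1,-1$, and hence here to the one with entries $1,1,1$. So $hf+1=3$ on primitives. Thus $f$ is injective on primitives, and therefore injective.
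\end{proof}

\begin{proposition}\label{prop:reversal}
Let $K$ be a discretely valued field which has the same characteristic as its residue field $k$. For $z\in H_{2n}(\Sp_{2n}(K))$, the tensor $\sym\partial z\in(k^*)^{\otimes n}\otimes\Q$ is invariant under the reversal
$$\rho(a_1\otimes\dots\otimes a_n)=a_n\otimes\dots\otimes a_1.$$
\end{proposition}

\begin{proof}
Adjoining $\sqrt{-1}$ does not change the uniformiser, so we may assume that $-1$ is a square in $K$. Let $\theta$ be the similitude from the proof of Lemma \ref{lem:factor}. By \eqref{eqn:Sch} and Lemma \ref{lem:hf}, the group $H_{2n}(G_n;\Q)$ injects into $H_{2n}(\GL(K);\Q)$. Hence conjugation by $\theta$ acts trivially on it. It remains to show that this conjugation changes $\sym\partial z$ by $\rho$.

The map $\sym\circ\,\partial$ first projects to $H_n(G_n;C_n\B_n)$, which is the homology of the stabiliser of a chamber $L_0\subset\dots\subset L_n$. It then evaluates $\chi_1\cup\dots\cup\chi_n$, where $\chi_i$ is the character of $L_i/L_{i-1}$.

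Since $(\theta L)^\#=\pi^{-1}\theta L^\#$, the rule $L\mapsto\theta L^\#$ is an inclusion-reversing bijection on the vertices of $\B_n$. It is an automorphism of the building compatible with conjugation by $\theta$. It sends our chamber to $\theta L_n^\#\subset\dots\subset\theta L_0^\#$, and reversing the order of the vertices contributes the sign $(-1)^{n(n+1)/2}$. The quotient $L_{i-1}^\#/L_i^\#$ is dual to $L_i/L_{i-1}$, so the cup product is replaced by
$$(-\chi_n)\cup\dots\cup(-\chi_1)=(-1)^{n+n(n-1)/2}\,\rho(\chi_1\cup\dots\cup\chi_n).$$
The two signs cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}\,(2)]
The field $F$ is finitely generated and transcendental over $k_0=\Q$ or $k_0=\F_p(s)$. Choose a discrete valuation on $F$ which is trivial on $k_0$, with uniformiser $\pi$. Choose $a\in k_0$ such that $a$ and $b=1-a$ are multiplicatively independent, for example $a=3$ or $a=s$.

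Let $y\in A_{2,4}(k_0)$ be as in Lemma \ref{lem:dilog}. By Theorem \ref{thm:surj} there is a class in $\Ob_n(k_0(\pi))$ whose residue is congruent to $y\,\lambda(a)^{n-2}$ modulo $\eps$. Let $\eta\in\Ob_n(F)$ be its image. By naturality and Lemma \ref{lem:shuffle},
$$\sym\partial\eta=\pm(n-2)!\;(a\otimes b)\sh a^{\otimes(n-2)}.$$
In this tensor the word $a^{\otimes(n-1)}\otimes b$ occurs with non-zero coefficient, but its reversal does not occur. By Proposition \ref{prop:reversal}, no non-zero multiple of $\eta$ lifts to $H_{2n}(\Sp_{2n}(F))$. So the boundary of $\eta$ in $H_{2n-1}(\Sp_{2n-2}(F))$ has infinite order, and it lies in the kernel of stabilisation.
\end{proof}

\section{The rank conjecture}\label{sec:rank}

To prove Theorem \ref{thm:rank} we replace the symbol by the Borel regulator. Fix $m\geq2$. Let $\mathcal X$ be the space of positive definite Hermitian forms on $\C^m$. In terms of the Gram matrix $X$, put
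$$\omega=\operatorname{tr}\big((X^{-1}dX)^{2m-1}\big).$$
This is a closed $\GL_m(\C)$-invariant form. Let $C_*\mathcal X$ be the complex of smooth singular chains. Since $\mathcal X$ is contractible, integration of $\omega$ defines the Borel class
$$\bo:H_{2m-1}(\GL_m(\C))\cong H_{2m-1}(\GL_m(\C);C_*\mathcal X)\to\C.$$

An $r\times r$ matrix of $1$-forms has vanishing $2r$-th power; this is the Amitsur--Levitzki identity in the form given in \cite{Ro}. Consequently,
\begin{equation}\label{eqn:AL}
\text{$\omega$ restricts to zero on block diagonal matrices with blocks of size $<m$.}
\end{equation}
This allows us to extend $\bo$ to Steinberg homology. A related use of invariant forms appears in \cite{KRS2}.

\begin{lemma}\label{lem:regulator}
Let $k$ be a subfield of $\C$. There is a homomorphism $\beta:A_{m,2m}(k)\to\C$ which satisfies $\beta\circ\lambda=\bo$ and vanishes on all products of two classes of positive rank.
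\end{lemma}

\begin{proof}
For a non-zero $k$-vector space $E$, define a pointed simplicial set $D^s(E)$ as follows. Its $p$-simplices are the base point and the ordered decompositions $E=E_1\oplus\dots\oplus E_p$, with zero summands allowed. Inner faces add adjacent summands. An outer face deletes the first or last summand if that summand is zero, and is the base point otherwise.

Taking partial sums defines a map $D^s(E)\to D(E)$. It is an isomorphism on $\GL(E)$-equivariant homology, again by \cite[Theorem 1.11]{NS}. The product on $D$ lifts to injective maps
$$D^s(E')\wedge D^s(E'')\to D^s(E'\oplus E''),\qquad\big((E_i'),(E_i'')\big)\mapsto(E_i'\oplus E_i'').$$

Now let $E=k^m$. For a decomposition $w$ of $E$, let $\mathcal X_w\subset\mathcal X$ be the set of forms for which the complexified summands are orthogonal. It is non-empty and convex, and it grows when summands are added together. Form the total complex
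$$\widehat C=\bigoplus_wC_*(\mathcal X_w)\cdot w,$$
where $w$ runs over the decompositions into non-zero summands. The augmentations give an equivariant quasi-isomorphism $\widehat C\to\widetilde C_*D^s(E)$.

Define an invariant linear form on $\widehat C_{2m}$ by integrating $\omega$ on the summand of the trivial decomposition $w=(E)$, and by zero on all other summands. It vanishes on boundaries: use Stokes' theorem for $w=(E)$, and \eqref{eqn:AL} for decompositions with two summands. So it induces a map $\beta$ on $H_{2m}(\GL_m(k);\widehat C)=A_{m,2m}$. By construction $\beta\circ\lambda=\bo$, after normalising the sign.

Let $E=E'\oplus E''$ with both summands non-zero. Consider the subcomplex of $\widehat C$ given by the summands $C_*(\mathcal X_w\cap\mathcal X_{(E',E'')})\cdot w$, where $w$ lies in the image of $D^s(E')\wedge D^s(E'')$. These intersections are non-empty and convex. So the subcomplex is $\GL(E')\times\GL(E'')$-equivariantly quasi-isomorphic to $\widetilde C_*(D^s(E')\wedge D^s(E''))$. Every product of a class for $E'$ with a class for $E''$ therefore comes from this subcomplex. By \eqref{eqn:AL}, our linear form vanishes on it.
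\end{proof}

From now on let $m\geq3$ be odd. The restriction of $\omega$ to real symmetric matrices then represents the exterior generator of degree $2m-1$ in the continuous cohomology of $\SL_m(\R)$; see \cite{Bo}. By \cite{BY}, this continuous cohomology maps isomorphically to $H^*(\SL_m(\Q);\R)$. So we can fix a class
$$x\in H_{2m-1}(\GL_m(\Q))\quad\text{with}\quad\bo(x)\neq0.$$
On real symmetric matrices, the automorphism $g\mapsto{}^tg^{-1}$ corresponds to $X\mapsto X^{-1}$. This map changes the sign of $\omega$, so $\bo(x^\vee)=-\bo(x)$.

\begin{proposition}\label{prop:indec}
Let $F$ be any extension of $\Q(t)$. The class $\langle t,x\rangle\in H_{2m}(\Sp_{2m}(F);\Q)$ is not a sum of products of classes of smaller rank. Here multiples of $\sigma$ count as such products.
\end{proposition}

\begin{proof}
We may assume that $F$ is finitely generated. Choose a discrete valuation $v$ on $F$ as in Section \ref{sec:optimal}, with $k_0=\Q$, and embed its residue field in $\C$. By Proposition \ref{prop:residue} and Lemma \ref{lem:regulator}, the map $\beta\circ\partial$ vanishes on all products of classes of smaller rank. On the other hand, Proposition \ref{prop:formula} gives
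$$\beta\partial\langle t,x\rangle=\pm v(t)\big(\bo(x)-\bo(x^\vee)\big)=\pm2v(t)\bo(x)\neq0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We also write $\kappa:H_d(\Sp(F);\Q)\to K\Sp_d(F)_\Q$ for the projection which kills decomposables. The maps $\kappa$ commute with $h$ and $f$. They also take the product on the homology of general linear groups induced by tensor product of matrices to the product in $K$-theory \cite{Lo}. Put $\xi_0=\kappa(x)\in K_{2m-1}(\Q)_\Q$. Then
$$\kappa\langle t,x\rangle=h(\{t\}\cdot\xi_0).$$

Suppose that $\{t\}\cdot\xi_0=\kappa f(\zeta)$ for some $\zeta\in H_{2m}(\Sp_{2m-2}(F);\Q)$. We may enlarge $F$ and assume that $-1$ is a square. Lemma \ref{lem:hf} then gives
$$\kappa\langle t,x\rangle=hf\kappa(\zeta)=2\kappa(\zeta).$$
So $\langle t,x\rangle-2\sigma\zeta$ is decomposable in $H_{2m}(\Sp(F);\Q)$. It is a sum of products of classes of positive degrees $i$ and $j$ with $i+j=2m$.

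By \eqref{eqn:Sch}, a stable class of degree $i$ comes from rank $\lfloor i/2\rfloor$, and in particular it is zero for $i=1$. Moreover $\lfloor i/2\rfloor+\lfloor j/2\rfloor\leq m$, and $H_{2m}(\Sp_{2m}(F))\to H_{2m}(\Sp(F))$ is injective. Hence $\langle t,x\rangle$ is a sum of products of classes of smaller rank already in $H_{2m}(\Sp_{2m}(F);\Q)$. This contradicts Proposition \ref{prop:indec}.

Thus $\{t\}\cdot\xi_0$ does not come from $\Sp_{2n}(F)$ for any $n<m$. In particular $\xi_0\neq0$. The space $K_{2m-1}(\Q)_\Q$ is one-dimensional \cite{Bo} and has weight $m$. So $\xi$ is a non-zero multiple of $\xi_0$, and $\{t\}\cdot\xi$ has weight $m+1$.

Finally, $fh$ is the sum of the identity and the duality involution, which acts by $(-1)^w$ in weight $w$. Since $m+1$ is even,
$$\kappa f\langle t,x\rangle=fh(\{t\}\cdot\xi_0)=2\,\{t\}\cdot\xi_0.$$
So $\{t\}\cdot\xi$ does come from $\Sp_{2m}(F)$.
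\end{proof}

\end{document}
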